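# A short proof of the Painlevé equations for orthogonal polynomials with hypergeometric weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filipuk and Van Assche proved that the recurrence coefficients for the weight $(\alpha)_k(\beta)_kc^k/((\gamma)_k\,k!)$ satisfy a discrete Painlevé system and the $\sigma$-form of Painlevé VI. We give a short, self-contained proof of both theorems. A single $2\times2$ determinant gives the remainders of a fixed quartic polynomial modulo a linear and a quadratic polynomial. The first congruence is the first difference equation. The second difference equation and the $\sigma$-equation both come from multiplying the second congruence over the two zeros of the quadratic.

## 1. The theorem

Let $\alpha,\beta,\gamma>0$ and $0<c<1$. Let $P_n$ be the monic orthogonal polynomials defined by

$$\sum_{k\ge0}P_m(k)P_n(k)\,w_k=h_n\delta_{m,n},\qquad w_k=\frac{(\alpha)_k(\beta)_k}{(\gamma)_k\,k!}\,c^k .$$

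They satisfy $zP_n=P_{n+1}+b_nP_n+a_n^2P_{n-1}$, where $P_{-1}=0$, $a_0=0$, and $a_n^2=h_n/h_{n-1}$ for $n\ge1$. Write $\nu=\nu_n=n+\alpha+\beta-\gamma-1$. The variables $x_n$, $y_n$ and $S_n=x_0+\dots+x_{n-1}$ of [1] are determined by

$$b_n=x_n+\frac{n+(n+\alpha+\beta)c-\gamma}{1-c},\qquad \frac{1-c}{c}\,a_n^2=y_n+S_n+\frac{n\nu}{1-c}.\tag{1}$$

**Theorem** (Filipuk and Van Assche [1, Theorems 3.1 and 5.1]).

**(A)** *For $n\ge0$,*

$$\begin{aligned}&\bigl(y_n-\alpha\beta+(\alpha+\beta+n)x_n-x_n^2\bigr)\bigl(y_{n+1}-\alpha\beta+(\alpha+\beta+n+1)x_n-x_n^2\bigr)\\&\qquad=\frac1c\,(x_n-1)(x_n-\alpha)(x_n-\beta)(x_n-\gamma).\end{aligned}\tag{2}$$

*For $n\ge1$, with $Y_n=E_n/D_n$,*

$$(x_n+Y_n)(x_{n-1}+Y_n)=\Pi_n/D_n^2,\tag{3}$$

*where*

$$\begin{aligned}
D_n&=(n+\nu)y_n+n\bigl((n+\alpha+\beta)\nu-\alpha\beta+\gamma\bigr),\\
E_n&=y_n^2+(n\nu-\alpha\beta+\gamma)y_n-\alpha\beta n\nu,\\
\Pi_n&=(y_n+n\alpha)(y_n+n\beta)\bigl(y_n+n\gamma-(\gamma-\alpha)(\gamma-\beta)\bigr)\bigl(y_n+n-(1-\alpha)(1-\beta)\bigr).
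\end{aligned}$$

*If $D_n=0$, then (3) holds with denominators cleared. The initial values are*

$$y_0=0,\qquad x_0=\frac{c\alpha\beta}{\gamma}\,\frac{{}_2F_1(\alpha+1,\beta+1;\gamma+1;c)}{{}_2F_1(\alpha,\beta;\gamma;c)}-\frac{(\alpha+\beta)c-\gamma}{1-c}.$$

**(B)** *For $n\ge0$, put $\sigma=(c-1)S_n+Kc+L$, where*

$$K=\alpha\beta-\tfrac14(\alpha+\beta+n)^2,\qquad L=\tfrac14\bigl((\alpha+\beta+\gamma+1)n+\alpha^2+\beta^2-(\alpha+\beta)(\gamma+1)+2\gamma\bigr).$$

*Then, with $'=d/dc$,*

$$\sigma'\bigl[c(c-1)\sigma''\bigr]^2+\bigl[\sigma'\bigl(2\sigma-(2c-1)\sigma'\bigr)+d_1d_2d_3d_4\bigr]^2=\prod_{i=1}^4(\sigma'+d_i^2),\tag{4}$$

*where*

$$d_1=\frac{n+\alpha-\beta}2,\quad d_2=\frac{-n+\alpha-\beta}2,\quad d_3=\frac{n+\alpha+\beta-2}2,\quad d_4=\frac{n+\alpha+\beta-2\gamma}2 .$$

### Previous work

The proof in [1] is the only derivation of (2)–(4) from the weight that I know of. It starts from the theory of discrete ladder operators, expands three compatibility relations in powers of the variable, and eliminates unknowns among the resulting equations. For each of (2), (3) and (4), the last step is a computation left to the reader. The authors call two of these computations lengthy.

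Dominici [2] and Fernández-Irisarri and Mañas [3] derive other nonlinear recurrences (Laguerre–Freud equations) for the same weight. Hu, Filipuk and Chen [4] and Dzhamay, Filipuk and Stokes [5, 6] take (2)–(3) as their starting point. They identify this system with a composition of Bäcklund transformations and with the standard discrete Painlevé V equation, and they reduce the differential equation for $x_n$ to Painlevé VI.

### What is new

The contribution of this paper is the proof. Put

$$\phi=(z+\alpha)(z+\beta),\qquad \psi=(z+1)(z+\gamma),\qquad U_n=\phi+nz-y_n,\qquad \rho_n=\frac{(1-c)^2}{c}\,a_n^2 .$$

We deduce the theorem from two congruences of polynomials in $z$:

$$\phi\psi\equiv c\,U_nU_{n+1}\pmod{z+x_n},\tag{I}$$

$$\phi\psi\equiv\rho_n(z+x_n)(z+x_{n-1})\pmod{U_n}.\tag{II}$$

The key observation is that $\Pi_n$ and the right side of (4) are the same quantity, the resultant of $U_n$ and $\phi\psi$. All three equations therefore appear already factored. The proof needs no ladder operators, compatibility relations or elimination, and the three computations omitted in [1] do not arise. It assumes only orthogonality and the three-term recurrence.

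The tools are classical, and we prove what we use. Building polynomials from Cauchy transforms goes back to Laguerre; see Magnus [7] and, for discrete weights, Borodin and Boyarchenko [8, §3]. Evaluating a determinant at the zero of one entry is a familiar device for Lax pairs [9]. Formulas (11) below are the standard Toda relations, which [1] also uses.

## 2. The two congruences

Write $f^+(z)=f(z+1)$. By the recurrence, $P_n=z^n-q_nz^{n-1}+\cdots$ with $q_n=b_0+\dots+b_{n-1}$. Put

$$T_n=q_n+\tbinom n2+n(\alpha+\beta).$$

The first formula in (1) says that $b_k+k+\alpha+\beta=x_k+(2k+\alpha+\beta-\gamma)/(1-c)$. Summing over $k<n$, and then using the second formula, we get

$$T_n=S_n+\frac{n\nu}{1-c},\qquad y_n=\frac{1-c}{c}\,a_n^2-T_n.\tag{5}$$

For real $z<0$ define

$$Q_n(z)=\sum_{k\ge0}\frac{P_n(k)\,w_k}{z-k}\quad(n\ge0),\qquad Q_{-1}=h_{-1}=1 .$$

All $O$-terms refer to $z\to-\infty$. Expand $1/(z-k)$ as a finite geometric series with remainder. Since $|z-k|\ge|z|$, orthogonality gives

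$$Q_n=h_nz^{-n-1}+O(z^{-n-2}).$$

The recurrence for $P_n$ gives $zQ_n=Q_{n+1}+b_nQ_n+a_n^2Q_{n-1}+h_0\delta_{n,0}$ for $n\ge0$. By induction,

$$P_{n+1}Q_n-P_nQ_{n+1}=h_n\qquad(n\ge-1).\tag{6}$$

For $i\ge0$, $j\ge-1$ and $z<-1$, set

$$W_{i,j}=c\,\phi\,P_i^+Q_j-\psi\,Q_i^+P_j .$$

**Lemma.** *Each $W_{i,j}$ is a polynomial in $z$. For $n\ge0$,*

$$W_{n,n}=(c-1)h_n\,(z+x_n),\qquad W_{n,n-1}=c\,h_{n-1}\,U_n .$$

*Proof.* We have $W_{i,-1}=c\phi P_i^+$ and $U_0=\phi$, which settles the case $j=-1$. Let $j\ge0$. For any polynomial $f$, the quotient $(f(z)-f(k))/(z-k)$ is a polynomial in $z$ and $k$. So, up to polynomials in $z$, the two terms of $W_{i,j}$ are

$$\sum_{k\ge0}\frac{P_i(k+1)P_j(k)}{z-k}\,c\,\phi(k)w_k\qquad\text{and}\qquad\sum_{k\ge-1}\frac{P_i(k+1)P_j(k)}{z-k}\,\psi(k)w_{k+1}.$$

These sums are equal, because $\psi(-1)=0$ and $\psi(k)w_{k+1}=c\,\phi(k)w_k$. Hence $W_{i,j}$ is a polynomial, and it is enough to compute it up to $O(z^{-1})$.

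By (6), for $n\ge0$,

$$P_{n+1}Q_n=h_n\bigl(1+a_{n+1}^2z^{-2}+O(z^{-3})\bigr).\tag{7}$$

In particular $Q_n=h_nz^{-n-1}\bigl(1+q_{n+1}z^{-1}+O(z^{-2})\bigr)$. Since $q_{n+1}-q_n=b_n$,

$$W_{n,n}/h_n=c\,(z+\alpha+\beta+n+b_n)-(z+\gamma-n+b_n),$$

which is $(c-1)(z+x_n)$ by (1).

Now let $n\ge1$. Dividing $P_n^+-P_n=nz^{n-1}+\bigl(\binom n2-(n-1)q_n\bigr)z^{n-2}+\cdots$ by $P_n$ gives

$$\phi\,P_n^+/P_n=\phi+nz+T_n+O(z^{-1}).$$

Multiply this by $P_nQ_{n-1}$, using (7), and note that $\psi Q_n^+P_{n-1}=h_n+O(z^{-1})$. We obtain

$$W_{n,n-1}/h_{n-1}=c\,(\phi+nz+T_n+a_n^2)-a_n^2,$$

which is $cU_n$ by (5). ∎

Take determinants in

$$\begin{pmatrix}W_{i+1,j+1}&W_{i+1,j}\\W_{i,j+1}&W_{i,j}\end{pmatrix}=\begin{pmatrix}P_{i+1}^+&Q_{i+1}^+\\P_i^+&Q_i^+\end{pmatrix}\begin{pmatrix}c\phi\,Q_{j+1}&c\phi\,Q_j\\-\psi P_{j+1}&-\psi P_j\end{pmatrix}.$$

By (6), this gives the polynomial identity

$$W_{i+1,j+1}W_{i,j}-W_{i+1,j}W_{i,j+1}=c\,h_ih_j\,\phi\psi.\tag{8}$$

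By the Lemma, the choice $(i,j)=(n,n-1)$ gives (I) for $n\ge0$, and the choice $(i,j)=(n-1,n-1)$ gives (II) for $n\ge1$. Congruence (II) also holds for $n=0$, with $x_{-1}=0$ say, because $U_0=\phi$ and $\rho_0=0$.

## 3. Proof of (A)

The initial values are (1) at $n=0$, since $b_0=\sum kw_k/\sum w_k$. Equation (2) is (I) evaluated at $z=-x_n$.

Let $\xi_1,\xi_2$ be the complex zeros of the monic quadratic $U_n$, counted with multiplicity. For a polynomial $f$, put

$$N(f)=f(\xi_1)f(\xi_2).$$

This norm is multiplicative, depends only on $f$ modulo $U_n$, and satisfies $N(z-r)=U_n(r)$. In particular,

$$N(\phi\psi)=U_n(-\alpha)\,U_n(-\beta)\,U_n(-\gamma)\,U_n(-1)=\Pi_n .$$

We have $\phi-U_n=y_n-nz$ and $\psi-U_n=y_n+\gamma-\alpha\beta-\nu z$. Hence, modulo $U_n$,

$$\phi\psi\equiv(y_n-nz)(y_n+\gamma-\alpha\beta-\nu z)-n\nu\,U_n=E_n-D_nz.\tag{9}$$

The remainder modulo $U_n$ is unique, so (II) gives

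$$\rho_n\bigl[(z+x_n)(z+x_{n-1})-U_n(z)\bigr]=E_n-D_nz.\tag{10}$$

Let $n\ge1$, so that $\rho_n>0$. If $D_n\ne0$, evaluate (10) at $z=Y_n$ and take the norm of (9). This gives

$$(x_n+Y_n)(x_{n-1}+Y_n)=U_n(Y_n),\qquad \Pi_n=D_n^2\,U_n(Y_n),$$

which proves (3). If $D_n=0$, the norm of (9) is $\Pi_n=E_n^2$, which is (3) with denominators cleared. ∎

## 4. Proof of (B)

**Derivatives.** The moments are power series in $c$ that converge for $|c|<1$. So all our quantities are smooth on $0<c<1$, and we may differentiate termwise. We have $cw_k'=kw_k$ and $\partial_cP_n=-q_n'z^{n-1}+\cdots$. Differentiating $\sum P_n(k)^2w_k=h_n$ and $\sum P_n(k)P_{n-1}(k)w_k=0$ therefore gives

$$c\,h_n'=b_nh_n,\qquad c\,q_n'=a_n^2.\tag{11}$$

Put $M=K+L+n\nu$. By (5), $\sigma=(c-1)(T_n+K)+M$, and by (11), $T_n'=a_n^2/c$. Hence

$$\sigma'=K-y_n,\qquad \rho_n=(c-1)\sigma'-\sigma+M.\tag{12}$$

Differentiate the second identity. For $n\ge1$ we have $\rho_n=(1-c)^2h_n/(c\,h_{n-1})$, so (11) and (1) give

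$$c(c-1)\sigma''=c\rho_n'=\rho_n\Bigl(b_n-b_{n-1}-\frac{1+c}{1-c}\Bigr)=\rho_n(x_n-x_{n-1}).\tag{13}$$

For $n=0$ both ends of (13) vanish.

**Completing the square.** Put

$$m=\tfrac12(\alpha+\beta+n),\qquad t=z+m,\qquad u=x_n-m,\qquad v=x_{n-1}-m,\qquad s=\sigma'.$$

By (12), $U_n=t^2+s$. Also,

$$\phi=(t-d_1)(t+d_2)=t^2-nt-d_1d_2,\qquad \psi=(t-d_3)(t-d_4)=t^2-\nu t+d_3d_4 .$$

From the definitions of the constants,

$$d_3d_4-d_1d_2=\alpha\beta+\gamma+\tfrac12\bigl(n\nu-(\alpha+\beta)(\gamma+1)\bigr)=2(K+L)+n\nu .$$

So the part of $\phi\psi$ that is even in $t$ is $t^4+2Mt^2-d_1d_2d_3d_4$. Congruence (II) now reads

$$(t-d_1)(t+d_2)(t-d_3)(t-d_4)\equiv\rho_n(t+u)(t+v)\pmod{t^2+s}.\tag{14}$$

Replacing $t^2$ by $-s$ and comparing constant terms gives $\rho_n(uv-s)=s^2-2Ms-d_1d_2d_3d_4$. Add $2\rho_ns$ to both sides and use (12):

$$\rho_n(uv+s)=-\bigl[s\bigl(2\sigma-(2c-1)s\bigr)+d_1d_2d_3d_4\bigr].\tag{15}$$

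Finally, take the norm of (14) and apply Brahmagupta's identity:

$$\prod_{i=1}^4(s+d_i^2)=\rho_n^2\,(u^2+s)(v^2+s)=s\bigl[\rho_n(u-v)\bigr]^2+\bigl[\rho_n(uv+s)\bigr]^2 .$$

By (13) and (15), this is (4). ∎

## 5. Two remarks

**The variables.** In [1], $x_n$ and $y_n$ first appear as coefficients in a structure relation, and (1) is derived afterwards. We took (1) as the definition, as in [5, 6]. The Lemma also recovers the structure relation. By (6), $W_{n,n-1}P_n-W_{n,n}P_{n-1}=c\,h_{n-1}\phi P_n^+$, that is,

$$\phi\,(P_n^+-P_n)=\frac{1-c}{c}\,a_n^2\,(z+x_n)P_{n-1}-(y_n-nz)P_n .$$

**Recursive computation.** Equation (2) is linear in $y_{n+1}$, and (3) is linear in $x_n$. They therefore compute $y_1,x_1,y_2,\dots$ in turn, as stated in [1], whenever the coefficient of the unknown is nonzero. This proviso is necessary: if $\alpha=\gamma$, then $x_0=\gamma$ and (2) reads $0=0$ at $n=0$.

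Our identities give a recursion with no exceptional cases. The three-term recurrence gives $W_{n+1,n-1}=(z+1-b_n)W_{n,n-1}-a_n^2W_{n-1,n-1}$, with the last term absent for $n=0$. So (8) with $(i,j)=(n,n-1)$ becomes

$$\phi\psi=c\,U_nU_{n+1}+(z+x_n)\bigl[(1-c)(z+1-b_n)U_n+\rho_n(z+x_{n-1})\bigr].$$

Since $U_n$ is monic, this determines $U_{n+1}$, and hence $y_{n+1}$, from the earlier terms. Then (1) gives $\rho_{n+1}$, which is positive. The coefficient of $z$ in (10) gives

$$x_{n+1}=\alpha+\beta+n+1-x_n-D_{n+1}/\rho_{n+1}.$$
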